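\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator*{\IPlim}{IP\text{-}lim}

\title{Universal thresholds for polynomial multi-correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ have zero constant term, let $T$ be an invertible measure preserving transformation of a probability space $(X,\mathcal A,\mu)$, and let $\mu(A)\ge\delta>0$. By the polynomial Szemer\'edi theorem, the set
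\[
R_{>c}(A):=\{\vec n\in\Z^d\,|\,\mu(A\cap T^{-p_1(\vec n)}A\cap\cdots\cap T^{-p_\ell(\vec n)}A)>c\}
\]
is syndetic for some $c>0$. We prove that $c$ can be chosen to depend on $\ell$ and $\delta$ only, and so not on the polynomials, their degrees, or the number of variables. The constant is explicit in terms of density Hales--Jewett numbers, and the corresponding set $R_{>c}(A)$ is IP$^*$ up to a set of zero density. The same constant gives syndeticity for every jointly intersective family. Consequently, every dense subset of a long interval has a popular difference for any such polynomial pattern, and the popularity depends only on the density and on the number of points in the pattern.

We also construct one weakly mixing system in which the density of any linear configuration in a finite abelian group, subject only to the linear relations among $p_1,\dots,p_\ell$, is an IP-limit of the multi-correlation function. It follows that polynomial Khintchine-type theorems with $\ell>1$ have no IP$^*$ version even for weakly mixing systems. This answers a question of Bergelson and Zelada.
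\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Old and new results on the height of multi-correlation functions}

Throughout, a \emph{system} is an invertible probability measure preserving system $(X,\mathcal A,\mu,T)$. The model for the results of this paper is the following theorem.

\begin{thm}[Khintchine \cite{Kh}]
For any system, any $A\in\mathcal A$, and any $\epsilon>0$, the set
$\{n\in\Z\,|\,\mu(A\cap T^{-n}A)>\mu^2(A)-\epsilon\}$ is syndetic.
\end{thm}

This theorem says both that the set of returns is large and that the threshold defining it is determined by $\mu(A)$. We study these two features for polynomial multiple recurrence. Given $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$, we always put $p_0=0$ and write
\begin{equation}
C_A(\vec n):=\mu\Big(\bigcap_{j=0}^\ell T^{-p_j(\vec n)}A\Big),\qquad
R_{>c}(A):=\{\vec n\in\Z^d\,|\,C_A(\vec n)>c\}.
\end{equation}
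We call $p_1,\dots,p_\ell$ \emph{essentially distinct} if $p_i-p_j$ is non-constant for $0\le i<j\le\ell$. We call them \emph{jointly intersective} if they have a common root modulo every $m\in\N$.

We need several notions of largeness. Let $(\vec n_k)_{k\in\N}$ be a sequence in $\Z^d$ with $|\vec n_k|\to\infty$. For a finite $\alpha\subseteq\N$ put $\vec n_\alpha=\sum_{k\in\alpha}\vec n_k$. The sums $\vec n_\alpha$ with $\alpha\neq\emptyset$ form an \emph{IP set}, and a set which meets every IP set is \emph{IP$^*$}. A set $E\subseteq\Z^d$ is \emph{VIP$_0^*$} if for each $D$ there is an $r$ with the following property: every polynomial map $\varphi:\{0,1\}^r\to\Z^d$ of degree at most $D$ with $\varphi(0)=0$ takes a value in $E$ at some non-zero point. A set is \emph{A-IP$^*$} (respectively, \emph{A-VIP$_0^*$}) if it becomes IP$^*$ (respectively, VIP$_0^*$) after adding a set of upper Banach density zero. Every A-VIP$_0^*$ set is A-IP$^*$, and every A-IP$^*$ set is syndetic (see \cite[Sections 1 and 3]{BZ}).

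For arbitrary families with zero constant term, one has the uniform version of the polynomial Szemer\'edi theorem.

\begin{thm}[\cite{BL96,BHMP}]\label{thm:BHMP}
Let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ have zero constant term and degree at most $D$, and let $\delta>0$. There is a $c>0$, depending on $\ell,d,D$, and $\delta$, such that $R_{>c}(A)$ is syndetic whenever $\mu(A)\ge\delta$.
\end{thm}

For linearly independent polynomials one can use Khintchine's threshold. Syndeticity in this case is due to Frantzikinakis and Kra \cite{FKr}, and to Frantzikinakis and Kuca \cite{FKu} for commuting transformations. Bergelson and Zelada strengthened these results, and we quote their theorem for a single transformation.

\begin{thm}[Cf. Theorems 1.16 and 4.1 in \cite{BZ}]\label{thm:BZ}
Let $p_1,\dots,p_\ell$ be linearly independent and have zero constant term. For any system, any $A\in\mathcal A$, and any $\epsilon>0$, the set $R_{>\mu^{\ell+1}(A)-\epsilon}(A)$ is A-VIP$_0^*$.
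\end{thm}

Without independence, no power of $\mu(A)$ can serve as a threshold, already for the pair $n,2n$ \cite{BHK}. For general families, \cite[Theorem A1]{BZ} gives a threshold $c(\ell,D,\delta)$ which is attained on an IP$^*$ set, even for commuting transformations. That result assumes the Density Polynomial Hales--Jewett conjecture \cite{B96}, and its constant comes from the case of degree $D$ of the conjecture.

The degree is absent from the threshold in Theorem \ref{thm:BZ}. It is also absent for multiples of one polynomial, where a limit formula of Frantzikinakis \cite{F08} reduces the problem to the linear case. On the other hand, the inductions behind Theorem \ref{thm:BHMP} get longer as the degree grows. This leads to the following question.

\begin{question}\label{q:degree}
Is there a positive threshold which depends only on $\ell$ and $\mu(A)$?
\end{question}

\subsection{A threshold which does not depend on the polynomials --- the main result}

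Our answer to Question \ref{q:degree} is affirmative, and the threshold comes from the \emph{linear} case of the conjecture just mentioned. Let $k\ge2$ and $[k]=\{0,\dots,k-1\}$. A \emph{combinatorial line} in $[k]^N$ is given by a word $L\in([k]\cup\{*\})^N$ with at least one $*$. Its points $L(0),\dots,L(k-1)$ are obtained by substituting $j$ for every $*$.

\begin{thm}[Furstenberg and Katznelson \cite{FK}]\label{thm:DHJ}
For any $k\ge2$ and $\eta>0$ there is an $N=N(k,\eta)$ such that every subset of $[k]^N$ with more than $\eta k^N$ elements contains a combinatorial line.
\end{thm}

We set
\begin{equation}\label{eq:c}
c(\ell,\delta):=\frac{\delta}{2}\Big(\frac{\ell+1}{\ell+2}\Big)^{N(\ell+1,\delta/2)}.
\end{equation}

\begin{thm}\label{thm:main}
Let $d,\ell\in\N$ and let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ be essentially distinct. The following statements are equivalent.
\begin{enumerate}[(i)]
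\item The polynomials $p_1,\dots,p_\ell$ are jointly intersective.
\item For any system and any $A\in\mathcal A$ with $\mu(A)\ge\delta>0$, there are $q\in\N$ and $\vec u\in\Z^d$ such that, along every F{\o}lner sequence $(\Phi_n)$ in $\Z^d$,
\[
\lim_{n\to\infty}\frac1{|\Phi_n|}\sum_{\vec m\in\Phi_n}C_A(\vec u+q\vec m)>c(\ell,\delta).
\]
\item For any system and any $A\in\mathcal A$ with $\mu(A)\ge\delta>0$, some translate of $R_{>c(\ell,\delta)}(A)$ is A-VIP$_0^*$.
\item For any system and any $A\in\mathcal A$ with $\mu(A)>0$, the function $C_A$ is not identically zero.
\end{enumerate}
Furthermore, if $p_j(\vec 0)=0$ for every $j$, then one can take $\vec u=\vec 0$ in (ii), and the set $R_{>c(\ell,\delta)}(A)$ is itself A-VIP$_0^*$.
\end{thm}

The equivalence of (i) and (iv) is due to Bergelson, Leibman, and Lesigne \cite{BLL}. What is new, to our knowledge, is the threshold: if a family is good for recurrence at all, then it is good at the height $c(\ell,\delta)$.

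\begin{rem}
The passage to a progression in (ii) cannot be avoided. Let $q$ be an odd prime and $p_1(n)=n^{q-1}$. Let $T$ be the rotation by $1$ on $\Z/q\Z$ and let $A=\{1,3,\dots,q-2\}$. Then $\mu(A)\ge1/3$, while $C_A(n)=0$ unless $q$ divides $n$. So neither the mean of $C_A$ over $\Z$ nor the density of $R_{>0}(A)$ has a lower bound which is independent of the degree.
\end{rem}

Theorem \ref{thm:main} has the following finitary consequence.

\begin{cor}\label{cor:popular}
Let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ be essentially distinct and jointly intersective, and let $\delta>0$. For every large enough $n$ and every $E\subseteq\{1,\dots,n\}$ with $|E|\ge\delta n$, there is an $\vec m\in\Z^d$ such that $0,p_1(\vec m),\dots,p_\ell(\vec m)$ are pairwise distinct and
\[
|E\cap(E-p_1(\vec m))\cap\cdots\cap(E-p_\ell(\vec m))|>c(\ell,\delta)\,n.
\]
\end{cor}

The idea of the proof is as follows. By work of Host, Kra, and Leibman, the relevant limits of $C_A$ are governed by Haar measures on subnilmanifolds of $Z^{\ell+1}$, where $Z$ is a nilmanifold. These subnilmanifolds contain the diagonal, but their dimension and their degree of nilpotency are not under our control. We show that any such Haar measure is the common distribution of all combinatorial lines in a random array indexed by $[\ell+1]^N$. Theorem \ref{thm:DHJ} then gives a bound in which nothing is left of the polynomials.

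\subsection{Large values along IP sets in weakly mixing systems}

It is natural to ask whether the exceptional set of zero density in Theorem \ref{thm:BZ} is needed. For $\ell=1$ it is not needed for the IP$^*$ property \cite{BFM}. For $\ell>1$, Bergelson and Zelada \cite[Theorem 1.10]{BZ} found non-ergodic systems in which the sets in Theorem \ref{thm:BZ} are not IP$^*$. They asked whether an ergodic example exists \cite[Question 1.11]{BZ}. (For positive results along IP sets of a special type, see Holikov and Shalom \cite{HS}.)

Our second theorem shows that ergodicity, and even weak mixing, gives no advantage here. Let $K$ be an abelian group. We call a subgroup $H\subseteq K^\ell$ \emph{compatible} with $p_1,\dots,p_\ell$ if
\[
\sum_{j=1}^\ell a_jp_j=0\quad\Longrightarrow\quad\sum_{j=1}^\ell a_jh_j=0
\qquad\text{for all }a_1,\dots,a_\ell\in\Z\text{ and }h\in H.
\]
We write $\IPlim_\alpha b_\alpha=b$ if $b_\alpha\to b$ as $\min\alpha\to\infty$.

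\begin{thm}\label{thm:IP}
There is a weakly mixing system with the following property. For any finite abelian group $K$ and any $E\subseteq K$ there is a set $A$ with $\mu(A)=|E|/|K|$ such that, for any $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ with zero constant term and any subgroup $H\subseteq K^\ell$ compatible with them, some sequence $(\vec n_k)$ with $|\vec n_k|\to\infty$ satisfies
\begin{equation}\label{eq:IP}
\IPlim_\alpha C_A(\vec n_\alpha)=\frac{|\{(u,h)\in K\times H\,|\,u,u+h_1,\dots,u+h_\ell\in E\}|}{|K||H|}.
\end{equation}
\end{thm}

If $p_1,\dots,p_\ell$ are linearly independent, then every $H$ is compatible. In particular, \eqref{eq:IP} realizes the density of $\ell$-dimensional corners in any subset of $K_0^\ell$, where $K_0$ is a finite abelian group. So any threshold which is attained on IP$^*$ sets by the family $n,n^2,\dots,n^\ell$ in this one system is a lower bound for the density of corners. The next corollary answers the question of Bergelson and Zelada.

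\begin{cor}\label{cor:Behrend}
Let $\ell>1$ and let $p_1,\dots,p_\ell$ be essentially distinct with zero constant term. There is a $b>0$ such that the weakly mixing system of Theorem \ref{thm:IP} has sets $A$ of arbitrarily small positive measure for which
\[
\{\vec n\in\Z^d\,|\,C_A(\vec n)<\mu(A)^{b\log(1/\mu(A))}\}
\]
contains an IP set. In particular, $R_{>\mu^{\ell+1}(A)-\epsilon}(A)$ is not IP$^*$ for suitable $A$ and $\epsilon>0$.
\end{cor}

This removes the hypothesis $D>\ell$ from the combinatorial example in \cite[Corollary 1.20]{BZ}, so that the example now covers subsets of $\Z$. We write $d_{\rm U}(E)=\delta$ if $E$ has density $\delta$ along every F{\o}lner sequence.

\begin{cor}\label{cor:comb}
Let $D,r\in\N$ and $\ell>1$. Let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ have zero constant term. Let $\mathbf v_1,\dots,\mathbf v_\ell\in\Z^D$ be such that the maps $\vec n\mapsto p_j(\vec n)\mathbf v_j$ are non-zero and pairwise distinct. There is an $E\subseteq\Z^D$ with $d_{\rm U}(E)>0$ such that, for all $\vec n$ in some IP set,
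\[
d_{\rm U}\big(E\cap(E-p_1(\vec n)\mathbf v_1)\cap\cdots\cap(E-p_\ell(\vec n)\mathbf v_\ell)\big)<(d_{\rm U}(E))^r.
\]
\end{cor}

We should say what is not proved here. Theorem \ref{thm:main} deals with powers of a single transformation and allows an exceptional set of zero density. So it does not make \cite[Theorem A1]{BZ} unconditional, and it settles no case of the Density Polynomial Hales--Jewett conjecture. For commuting transformations, Andreevski and Hern\'andez \cite{AH} recently decomposed the multi-correlation function into a structured part and a null part. Our proof needs a description of the limiting joinings, which that result does not provide.

\begin{question}
Does Theorem \ref{thm:main} hold for $\mu(A\cap T_1^{-p_1(\vec n)}A\cap\cdots\cap T_\ell^{-p_\ell(\vec n)}A)$, where $T_1,\dots,T_\ell$ commute? When the constant terms vanish, is a threshold depending only on $\ell$ and $\mu(A)$ attained on an IP$^*$ set?
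\end{question}

The paper is organized as follows. Section \ref{sec:2} collects the results on nilsystems that we use. In Section \ref{sec:3} we prove an inequality for homogeneous joinings. In Section \ref{sec:4} we prove Theorem \ref{thm:main} and Corollary \ref{cor:popular}. In Section \ref{sec:5} we prove Theorem \ref{thm:IP}, and in Section \ref{sec:6} we derive Corollaries \ref{cor:Behrend} and \ref{cor:comb}.

\section{Background on ergodic theory}\label{sec:2}

A \emph{nilmanifold} is a quotient $Z=G/\Gamma$ of a second countable nilpotent Lie group $G$ by a discrete cocompact subgroup. It carries a unique $G$-invariant probability measure $m_Z$, and this measure has full support. The connected components of $Z$ are the finitely many orbits of the identity component $G^\circ$, and $m_Z$ is the average of their invariant measures. A \emph{subnilmanifold} is a closed orbit of a closed subgroup of $G$. It is an embedded submanifold, and if it is connected, then it is an orbit of a connected closed subgroup.

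A \emph{basic nilsequence} on $\Z^d$ has the form $\vec n\mapsto\Psi(\sigma(\vec n)y)$, where $Y=G'/\Gamma'$ is a nilmanifold, $y\in Y$, $\Psi\in C(Y)$, and $\sigma:\Z^d\to G'$ is a homomorphism. A \emph{nilsequence} is a uniform limit of basic nilsequences. We write $M(b)$ for the mean of a sequence $b$ when this mean exists along every F{\o}lner sequence. A bounded sequence $\nu$ is a \emph{null-sequence} if $M(|\nu|)=0$. The sums of a nilsequence and a null-sequence form an algebra which contains the periodic sequences, and $M$ is defined on this algebra.

\begin{thm}[Theorem 0.1 in \cite{L15}]\label{thm:nilnull}
For any system, any $A\in\mathcal A$, and any $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$, the function $C_A$ is the sum of a nilsequence and a null-sequence.
\end{thm}

\begin{thm}[\cite{HK,L05b}; see \cite{L15}]\label{thm:reduction}
Let the system be ergodic, let $p_1,\dots,p_\ell$ be essentially distinct, let $A\in\mathcal A$, and let $\epsilon>0$. There are a nilmanifold $Z=G/\Gamma$, an element $\tau\in G$, a continuous $f:Z\to[0,1]$ with $\int f\,dm_Z\ge\mu(A)-\epsilon$, and a null-sequence $\nu$ such that
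\[
\Big|C_A(\vec n)-\int_Z\prod_{j=0}^\ell f(\tau^{p_j(\vec n)}z)\,dm_Z(z)-\nu(\vec n)\Big|\le\epsilon\qquad\text{for all }\vec n\in\Z^d.
\]
\end{thm}

This is the standard reduction to nilsystems. Replacing $1_A$ by its conditional expectation on a suitable Host--Kra factor changes $C_A$ by a null-sequence. That factor is an inverse limit of nilsystems, so the conditional expectation can be approximated in $L^1$ by a continuous function on one of them.

A \emph{polynomial sequence} in $G$ has the form $g(\vec n)=a_1^{q_1(\vec n)}\cdots a_s^{q_s(\vec n)}$, where $a_i\in G$ and $q_i\in\Z[x_1,\dots,x_d]$.

\begin{thm}[\cite{L05a}; see Section 1 in \cite{L15}]\label{thm:equi}
Let $g$ be a polynomial sequence in $G$ and let $V$ be a connected subnilmanifold of $G/\Gamma$. There is a $q\in\N$ such that for every $\vec u\in\Z^d$ the closure $W$ of $\bigcup_{\vec n\in\vec u+q\Z^d}g(\vec n)V$ is a connected subnilmanifold. For every continuous $F$, the mean of $\int_VF(g(\vec n)v)\,dm_V(v)$ over $\vec u+q\Z^d$ equals $\int_WF\,dm_W$.
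\end{thm}

\begin{rem}\label{rem:total}
The conclusion holds, with the same $W$, for every coset $\vec u'+q'\Z^d$ contained in $\vec u+q\Z^d$. Indeed, by the theorem such a coset splits into smaller cosets, and each of these gives a connected subnilmanifold $W'\subseteq W$. The smaller cosets have positive density, so $m_{W'}$ is bounded by a multiple of $m_W$. A proper connected subnilmanifold of $W$ has $m_W$-measure zero, and so $W'=W$.
\end{rem}

\begin{thm}[\cite{BLL}]\label{thm:BLL}
If $q_1,\dots,q_s$ are jointly intersective and $g(\vec n)=a_1^{q_1(\vec n)}\cdots a_s^{q_s(\vec n)}$, then every $z\in G/\Gamma$ belongs to the closure of $\{g(\vec n)z\,|\,\vec n\in\Z^d\}$.
\end{thm}

\begin{thm}[Theorem 0.6 in \cite{BL18}]\label{thm:VIP}
Let $Y=G'/\Gamma'$ be a nilmanifold and let $\sigma:\Z^d\to G'$ be a homomorphism. For any $y\in Y$ and any neighborhood $U$ of $y$, the set $\{\vec n\,|\,\sigma(\vec n)y\in U\}$ is VIP$_0^*$.
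\end{thm}

\section{Homogeneous joinings and the density Hales--Jewett theorem}\label{sec:3}

Fix $k\ge2$ and $\eta>0$, and let $N=N(k,\eta)$. There are $(k+1)^N-k^N$ combinatorial lines in $[k]^N$. Put
\begin{equation}\label{eq:gamma}
\gamma:=\frac{k^N}{(k+1)^N-k^N}>\Big(\frac{k}{k+1}\Big)^N.
\end{equation}
The goal of this section is the following inequality. Note that $\gamma$ does not depend on the group.

\begin{thm}\label{thm:hom}
Let $G$ be a nilpotent group of homeomorphisms of a compact metric space $Z$, with a unique invariant Borel probability measure $m$. Let $H$ be a subgroup of $G^k$ which contains the diagonal $\{(g,\dots,g)\,|\,g\in G\}$. Let $W\subseteq Z^k$ be a closed $H$-invariant set which contains a point of the form $(z,\dots,z)$ and which carries a unique $H$-invariant Borel probability measure $\lambda$. Then for every Borel function $f:Z\to[0,1]$,
\[
\int_W\prod_{j=0}^{k-1}f(z_j)\,d\lambda(z_0,\dots,z_{k-1})\ge\gamma\Big(\int_Zf\,dm-\eta\Big).
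\]
\end{thm}

The theorem and its proof also apply when $G$ acts on $Z$ with a kernel. For abelian groups, bounds of this kind are a familiar consequence of removal lemmas (see \cite{CSV} and the references there). Random arrays whose combinatorial lines have a common distribution go back to the proof of Theorem \ref{thm:DHJ} in \cite{FK}; see also \cite{Au}. Our step is to construct such an array from $\lambda$.

\subsection{A random array with prescribed lines}

\begin{lem}\label{lem:array}
Under the assumptions of Theorem \ref{thm:hom}, there is a Borel probability measure $\mathbb P$ on $Z^{[k]^N}$ with the following two properties.
\begin{enumerate}
\item[(P.1)] For every combinatorial line $L$, the tuple $(\omega(L(0)),\dots,\omega(L(k-1)))$ has distribution $\lambda$.
\item[(P.2)] For every $w\in[k]^N$, the point $\omega(w)$ has distribution $m$.
\end{enumerate}
\end{lem}

\begin{proof}
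For an array $\omega$ indexed by $[k]^N$, write $\omega|_L=(\omega(L(0)),\dots,\omega(L(k-1)))$. Let
\begin{align*}
\Omega&:=\{\omega\in Z^{[k]^N}\,|\,\omega|_L\in W\text{ for every line }L\},\\
\mathcal H&:=\{\theta\in G^{[k]^N}\,|\,\theta|_L\in H\text{ for every line }L\}.
\end{align*}
The set $\Omega$ is compact, and it contains the constant array with value $z$. The set $\mathcal H$ is a subgroup of $G^{[k]^N}$. It acts coordinatewise and preserves $\Omega$. Being nilpotent, $\mathcal H$ is amenable as a discrete group. So there is an $\mathcal H$-invariant Borel probability measure $\mathbb P$ on $\Omega$.

We claim that for every line $L$ the homomorphism $\theta\mapsto\theta|_L$ maps $\mathcal H$ \emph{onto} $H$. Let $h=(h_0,\dots,h_{k-1})\in H$. Pick a position $i$ in which $L$ has the symbol $*$, and define
\[
\theta(w):=h_{w_i},\qquad w\in[k]^N.
\]
If a line $L'$ has $*$ in position $i$, then $\theta|_{L'}=h$. If it has a letter $j$ there, then $\theta|_{L'}=(h_j,\dots,h_j)$, which lies in $H$ because $H$ contains the diagonal. Thus $\theta\in\mathcal H$ and $\theta|_L=h$, as claimed.

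It follows that the distribution of $\omega|_L$ is an $H$-invariant probability measure on $W$. By uniqueness it equals $\lambda$, which is (P.1). Since $\mathcal H$ contains the constant arrays, the distribution of $\omega(w)$ is $G$-invariant. So it equals $m$, which is (P.2).
\end{proof}

\subsection{The proof of Theorem \ref{thm:hom}}

\begin{proof}
We first check that every $\varphi:[k]^N\to[0,1]$ satisfies
\begin{equation}\label{eq:count}
\sum_L\prod_{j=0}^{k-1}\varphi(L(j))\ge\sum_{w\in[k]^N}\varphi(w)-\eta k^N,
\end{equation}
where $L$ runs over all combinatorial lines. The points of a line are distinct, so both sides are affine in each value $\varphi(w)$. We may therefore assume that $\varphi=1_E$. Remove from $E$ one point of each line contained in $E$. The remaining set contains no line, and by Theorem \ref{thm:DHJ} it has at most $\eta k^N$ elements. This proves \eqref{eq:count}.

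Now apply \eqref{eq:count} to $\varphi(w)=f(\omega(w))$ and integrate with respect to $\mathbb P$. By (P.1) and (P.2),
\[
\big((k+1)^N-k^N\big)\int_W\prod_{j=0}^{k-1}f(z_j)\,d\lambda\ge k^N\Big(\int_Zf\,dm-\eta\Big).\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:4}

In the first subsection, $p_1,\dots,p_\ell$ are essentially distinct and jointly intersective. We put $k=\ell+1$, fix $\eta>0$, and let $\gamma$ be as in \eqref{eq:gamma}.

\subsection{Localized means}

By compactness, $p_1,\dots,p_\ell$ have a common root in the profinite completion of $\Z^d$. So there are $\vec u_t\in\Z^d$, $t\in\N$, such that the cosets
\[
\Lambda_t:=\vec u_t+t!\,\Z^d
\]
decrease and $t!$ divides every $p_j(\vec u_t)$. For each $t$, the polynomials $\vec n\mapsto p_j(\vec u_t+t!\,\vec n)$ are again jointly intersective, because $\Lambda_t$ contains $\vec u_{t'}$ for all $t'\ge t$. When all the constant terms vanish, we take $\vec u_t=\vec 0$.

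Let $Y=G'/\Gamma'$ be a nilmanifold, let $y_0\in Y$, and let $\sigma:\Z^d\to G'$ be a homomorphism. We assume that one of the following holds.
\begin{enumerate}
\item[(a)] We have $p_j(\vec 0)=0$ for every $j$, and $Y$ is arbitrary.
\item[(b)] The space $Y$ is a single point.
\end{enumerate}
Choose continuous functions $\chi_t:Y\to[0,1]$ with $\chi_t(y_0)=1$ whose supports shrink to $y_0$, and set
\[
w_t(\vec n):=1_{\Lambda_t}(\vec n)\,\chi_t(\sigma(\vec n)y_0),\qquad M_t(b):=\frac{M(bw_t)}{M(w_t)}.
\]
We have $M(w_t)>0$. This is clear in case (b), and in case (a) it follows from Theorem \ref{thm:equi} with $V=\{y_0\}$. The mean $M_t$ is defined for sums of a nilsequence and a null-sequence, and it vanishes on null-sequences.

\begin{prop}\label{prop:local}
For any system and any $A\in\mathcal A$,
\[
\liminf_{t\to\infty}M_t(C_A)\ge\gamma\,(\mu(A)-\eta).
\]
\end{prop}

\begin{proof}
$\bullet$ \textit{Step 1: A limit formula for nilsystems.}
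Let $Z=G/\Gamma$ be a nilmanifold, let $\tau\in G$, and let $f:Z\to[0,1]$ be continuous. Fix a connected component $Z'$ of $Z$ and put
\[
F(z_0,\dots,z_\ell):=\prod_{j=0}^\ell f(z_j),\qquad
b'(\vec n):=\int_{Z'}\prod_{j=0}^\ell f(\tau^{p_j(\vec n)}z)\,dm_{Z'}(z).
\]
Consider the polynomial sequence $g(\vec n)=(\tau^{p_0(\vec n)},\dots,\tau^{p_\ell(\vec n)},\sigma(\vec n))$ in $G^k\times G'$, and the connected subnilmanifold
\[
V:=\{(z,\dots,z,y_0)\,|\,z\in Z'\}\subseteq Z^k\times Y.
\]
Apply Theorem \ref{thm:equi} and Remark \ref{rem:total}. For all large $t$, the closure of $\bigcup_{\vec n\in\Lambda_t}g(\vec n)V$ is one and the same connected subnilmanifold $\widetilde W$. Moreover $M_t(b')$ is defined, and
\begin{equation}\label{eq:ratio}
M_t(b')=\frac{\int_{\widetilde W}F(\vec z)\chi_t(y)\,dm_{\widetilde W}(\vec z,y)}{\int_{\widetilde W}\chi_t(y)\,dm_{\widetilde W}(\vec z,y)}.
\end{equation}
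We have $V\subseteq\widetilde W$. In case (a) this holds because $\vec 0\in\Lambda_t$ and $g(\vec 0)$ is the identity. In case (b) it follows from Theorem \ref{thm:BLL}, applied to the polynomials $p_j(\vec u_t+t!\,\vec n)$ and to each point of $V$.

Fix $v\in V$ and write $\widetilde W=\widetilde Hv$, where $\widetilde H$ is a connected closed subgroup of $G^k\times G'$. The stabilizer of $v$ in $G^k\times G'$ is discrete. So the orbit map identifies the tangent spaces of $\widetilde W$ and $V$ at $v$ with the Lie algebras of $\widetilde H$ and of
\[
\Delta:=\{(a,\dots,a,1)\,|\,a\in G^\circ\},
\]
respectively. Since $V\subseteq\widetilde W$ and $\Delta$ is connected, we get $\Delta\subseteq\widetilde H$.

Let $W\times\{y_0\}$ be the fiber of $\widetilde W$ over $y_0$, and let $\widetilde H_0$ be the closed subgroup of those elements of $\widetilde H$ whose last coordinate fixes $y_0$. This subgroup acts transitively on the fiber, and the fiber is compact. Hence $W$ is a nilmanifold, possibly disconnected, with a unique $\widetilde H_0$-invariant probability measure $\lambda$.

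The projection $Y'$ of $\widetilde W$ to $Y$ is the homogeneous space $\widetilde H/\widetilde H_0$. For $y=hy_0\in Y'$ with $h\in\widetilde H$, put $\lambda_y:=h_*(\lambda\otimes\delta_{y_0})$. This measure does not depend on the choice of $h$. It is weak$^*$ continuous in $y$, since the map $\widetilde H\to Y'$ is open. Let $m_{Y'}$ be the projection of $m_{\widetilde W}$ to $Y'$. The measure $\int\lambda_y\,dm_{Y'}(y)$ is $\widetilde H$-invariant, so it equals $m_{\widetilde W}$. Thus \eqref{eq:ratio} is a weighted average of the numbers $\int F\,d\lambda_y$ over the support of $\chi_t$, and
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}M_t(b')=\int_WF\,d\lambda.
\end{equation}

$\bullet$ \textit{Step 2: The lower bound for nilsystems.}
Since $\widetilde H$ is connected, $W\subseteq(Z')^k$ and the projection $H$ of $\widetilde H_0$ to $G^k$ lies in $(G^\circ)^k$. Since $\Delta\subseteq\widetilde H_0$, the group $H$ contains the diagonal of $(G^\circ)^k$. The set $W$ contains the diagonal of $(Z')^k$, and $\lambda$ is its unique $H$-invariant probability measure. So Theorem \ref{thm:hom} applies to the action of $G^\circ$ on $Z'$. Together with \eqref{eq:limit} it gives
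\[
\lim_{t\to\infty}M_t(b')\ge\gamma\Big(\int_{Z'}f\,dm_{Z'}-\eta\Big).
\]
Averaging over the components of $Z$, we see that $b(\vec n):=\int_Z\prod_jf(\tau^{p_j(\vec n)}z)\,dm_Z(z)$ satisfies
\begin{equation}\label{eq:nilbound}
\lim_{t\to\infty}M_t(b)\ge\gamma\Big(\int_Zf\,dm_Z-\eta\Big).
\end{equation}

$\bullet$ \textit{Step 3: General systems.}
Suppose first that the system is ergodic. Given $\epsilon>0$, take $Z$, $\tau$, and $f$ from Theorem \ref{thm:reduction}. Then $M_t(C_A)\ge M_t(b)-\epsilon$ for all large $t$. By \eqref{eq:nilbound},
\[
\liminf_{t\to\infty}M_t(C_A)\ge\gamma(\mu(A)-\epsilon-\eta)-\epsilon,
\]
and we let $\epsilon\to0$.

In general, we may pass to the factor generated by $A$ and so assume that $X=\{0,1\}^{\Z}$. Let $\mu=\int\mu_\xi\,d\xi$ be the ergodic decomposition, and let $C_{A,\xi}$ be the function $C_A$ computed with $\mu_\xi$. By dominated convergence along any one F{\o}lner sequence, $M_t(C_A)=\int M_t(C_{A,\xi})\,d\xi$. The integrands are non-negative, and $Y$, $\Lambda_t$, $\chi_t$ do not depend on $\xi$. So Fatou's lemma and the ergodic case give
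\[
\liminf_{t\to\infty}M_t(C_A)\ge\int\gamma(\mu_\xi(A)-\eta)\,d\xi=\gamma(\mu(A)-\eta).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta=\delta/2$ and write $c=c(\ell,\delta)$. By \eqref{eq:c} and \eqref{eq:gamma}, we have $\gamma\delta/2>c$.

(i)$\implies$(ii): Apply Proposition \ref{prop:local} in case (b). Then $M_t(C_A)$ is the mean of $C_A$ over $\Lambda_t$, and it exceeds $c$ for large $t$. When the constant terms vanish, $\Lambda_t=t!\,\Z^d$.

(ii)$\implies$(iii): By Theorem \ref{thm:nilnull}, $C_A=\psi+\nu$, where $\psi$ is a nilsequence and $\nu$ is a null-sequence. We may take both to be real. By (ii), there is a $\vec v$ with $\psi(\vec v)>c$. We show that
\begin{equation}\label{eq:translate}
\psi(\vec v)>c\quad\Longrightarrow\quad R_{>c}(A)-\vec v\ \text{ is A-VIP}_0^*.
\end{equation}
Pick $\epsilon>0$ with $\psi(\vec v)>c+3\epsilon$, and a real basic nilsequence $\psi'$ with $\|\psi-\psi'\|_\infty\le\epsilon$. The set
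\[
S:=\{\vec n\,|\,\psi'(\vec v+\vec n)>c+2\epsilon\}
\]
contains $\vec 0$, and it is VIP$_0^*$ by Theorem \ref{thm:VIP}. The set $S_0:=\{\vec n\,|\,|\nu(\vec v+\vec n)|\ge\epsilon\}$ has upper Banach density zero. Since $S\setminus S_0\subseteq R_{>c}(A)-\vec v$, we obtain \eqref{eq:translate}.

(iii)$\implies$(iv): A translate of an A-VIP$_0^*$ set is syndetic, and so it is non-empty.

(iv)$\implies$(i): Suppose that $p_1,\dots,p_\ell$ have no common root modulo $m$. For the rotation by $1$ on $\Z/m\Z$ and $A=\{0\}$, the function $C_A$ vanishes identically.

Finally, suppose that all the constant terms vanish. By \eqref{eq:translate}, it suffices to show that $\psi(\vec 0)>c$. Given $\epsilon>0$, choose a real basic nilsequence $\psi'(\vec n)=\Psi(\sigma(\vec n)y_0)$ with $\|\psi-\psi'\|_\infty\le\epsilon$. Apply Proposition \ref{prop:local} in case (a), with the nilmanifold which defines $\psi'$. The supports of $\chi_t$ shrink to $y_0$, so $M_t(\psi')\to\psi'(\vec 0)$. Hence
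\[
\frac{\gamma\delta}2\le\liminf_{t\to\infty}M_t(C_A)=\liminf_{t\to\infty}M_t(\psi)\le\psi'(\vec 0)+\epsilon\le\psi(\vec 0)+2\epsilon.
\]
Letting $\epsilon\to0$, we get $\psi(\vec 0)\ge\gamma\delta/2>c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:popular}]
Suppose that there are counterexamples $E_i\subseteq\{1,\dots,n_i\}$ with $n_i\to\infty$. Let $T$ be the shift on $\{0,1\}^{\Z}$. Along a subsequence, the measures $\frac1{n_i}\sum_{s=1}^{n_i}\delta_{T^s1_{E_i}}$ converge to a $T$-invariant measure $\mu$. The set $A=\{x\,|\,x(0)=1\}$ satisfies $\mu(A)\ge\delta$. Moreover, $C_A(\vec m)\le c(\ell,\delta)$ whenever $0,p_1(\vec m),\dots,p_\ell(\vec m)$ are pairwise distinct. All other $\vec m$ lie in the zero sets of finitely many non-zero polynomials, and so form a set of upper Banach density zero. This contradicts (ii) in Theorem \ref{thm:main}.
\end{proof}

\section{The proof of Theorem \ref{thm:IP}}\label{sec:5}

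Let $\G=\mathbb T^{\N}$ and let $\G_0=\bigoplus_{\N}\Q/\Z\subseteq\G$. The group $\G_0$ is a countable divisible torsion group, and it contains a copy of every finite abelian group. Let $X=\G^{\Z}$ and let $T$ be the left shift. For $x\in X$ and $u\in\G$, we write $x+u$ for the sequence obtained by adding $u$ to every coordinate of $x$. Let $\mathcal M$ be the set of Borel probability measures on $X$ which are invariant under $T$ and under all the maps $x\mapsto x+u$. It is compact and metrizable in the weak$^*$ topology.

By a \emph{task} we mean a family $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ with zero constant term, together with a finite subgroup $H\subseteq\G_0^\ell$ compatible with it. Here $d$ and $\ell$ are arbitrary, and there are countably many tasks. For $h\in H$ we put $h_0=0$. We prove the following more precise result.

\begin{thm}\label{thm:IPprecise}
There is a weakly mixing $\mu\in\mathcal M$ with the following property. For every task there is a sequence $(\vec n_k)$ with $|\vec n_k|\to\infty$ such that, for all $f_0,\dots,f_\ell\in L^\infty(\mu)$,
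\begin{equation}\label{eq:IPprecise}
\IPlim_\alpha\int_X\prod_{j=0}^\ell f_j(T^{p_j(\vec n_\alpha)}x)\,d\mu(x)=\frac1{|H|}\sum_{h\in H}\int_X\prod_{j=0}^\ell f_j(x+h_j)\,d\mu(x).
\end{equation}
\end{thm}

To deduce Theorem \ref{thm:IP}, embed $K$ in $\G_0$. A Borel fundamental domain for $K$ in $\G$ gives a Borel map $\pi:\G\to K$ with $\pi(g+u)=\pi(g)+u$ for all $u\in K$. Let $A=\{x\,|\,\pi(x(0))\in E\}$. Since $\pi(x(0))$ is uniformly distributed on $K$, formula \eqref{eq:IPprecise} with $f_j=1_A$ is \eqref{eq:IP}.

The non-ergodic examples in \cite{BZ} are built from a spectral measure, due to Bergelson, Kasjan, and Lema\'nczyk \cite{BKL}, which makes polynomials behave linearly along an IP set. We obtain a similar effect from step functions which vary slowly along the orbit. This leaves room for perturbations which produce weak mixing.

\subsection{Two approximation lemmas}

We call $\mu\in\mathcal M$ \emph{periodic} if for some $q\in\N$ it is supported on sequences of period $q$. The first lemma is a variant of a classical fact (cf. \cite{Pa}).

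\begin{lem}\label{lem:dense}
The periodic measures are dense in $\mathcal M$, and the weakly mixing measures form a dense $G_\delta$ subset of $\mathcal M$.
\end{lem}

\begin{proof}
Let $\mu\in\mathcal M$ and $q\in\N$. Sample $x$ according to $\mu$, repeat the block $x(0),\dots,x(q-1)$ periodically, and shift the result by a uniformly random element of $\{0,\dots,q-1\}$. This defines a periodic measure in $\mathcal M$, which tends to $\mu$ as $q\to\infty$.

Next, divide $\Z$ into blocks by a stationary renewal process whose gaps are $q$ or $q+1$ with equal probability. Fill the blocks with independent samples of $\mu$. The resulting measure belongs to $\mathcal M$ and tends to $\mu$ as $q\to\infty$. It is mixing, because it is a factor of the product of an irreducible aperiodic finite Markov chain and a Bernoulli shift.

Finally, $\mu$ is weakly mixing if and only if $\mu\otimes\mu$ is ergodic. The map $\mu\mapsto\mu\otimes\mu$ is continuous, and the ergodic measures form a $G_\delta$ subset of the $T\times T$-invariant measures.
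\end{proof}

Fix a task. For $\mu\in\mathcal M$ and $\vec n\in\Z^d$, let $\mu_{\vec n}$ be the distribution of $(T^{p_j(\vec n)}x)_{j=0}^\ell$. For a measure $\lambda$ on $X^{\ell+1}$, let $\lambda*H$ be the average of the images of $\lambda$ under the maps $(x_j)_j\mapsto(x_j+h_j)_j$, $h\in H$. Put $\mu_H:=\mu_{\vec 0}*H$. Both $\mu_{\vec n}$ and $\mu_H$ depend continuously on $\mu$.

\begin{lem}\label{lem:step}
For every task there is an $s\in\N$ with the following property. For any periodic $\mu\in\mathcal M$ there are measures $\mu^{(m)}\in\mathcal M$ and vectors $\vec n^{(m)}\in s\Z^d$, defined for an unbounded set of $m\in\N$, such that $|\vec n^{(m)}|\to\infty$, $\mu^{(m)}\to\mu$, and
\[
\mu^{(m)}_{\vec a+\vec n^{(m)}}\longrightarrow\mu_{\vec a}*H\qquad\text{for every }\vec a\in s\Z^d.
\]
\end{lem}

\begin{proof}
Let $B\ge2$ exceed the degrees of all the $p_j$. Let $\mathcal P$ be the free abelian group generated by the monomials $\vec x^{\,\kappa}$ with $1\le|\kappa|<B$. Fix $h\in H$. By compatibility, $p_j\mapsto h_j$ defines a homomorphism on the subgroup of $\mathcal P$ generated by the $p_j$. Since $\G_0$ is divisible, it extends to a homomorphism $\phi_h:\mathcal P\to\G_0$. Choose $s$ so that $s\phi_h=0$ for all $h\in H$.

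Let $q$ be a period for $\mu$ and let $m$ be a multiple of $sq$. Put
\[
\vec n^{(m)}:=(m,m^B,\dots,m^{B^{d-1}}),\qquad e(\kappa):=\sum_{i=1}^d\kappa_iB^{i-1}.
\]
The numbers $e(\kappa)$ are distinct and positive, and $(\vec n^{(m)})^\kappa=m^{e(\kappa)}$. Define
\[
\xi_h(t):=\sum_\kappa\big\lfloor t/m^{e(\kappa)}\big\rfloor\,\phi_h(\vec x^{\,\kappa}),\qquad t\in\Z.
\]
This sequence has period $Q:=sm^{\max_\kappa e(\kappa)}$. Let $x$, $h$, and $r$ be independent, where $x$ has distribution $\mu$, $h$ is uniform on $H$, and $r$ is uniform on $\{0,\dots,Q-1\}$. We let $\mu^{(m)}$ be the distribution of the sequence
\[
x'(t):=x(t)+\xi_h(r+t).
\]
Clearly $\mu^{(m)}\in\mathcal M$.

Let $b=b_0+\sum_\kappa b_\kappa m^{e(\kappa)}$, where the integers $b_0$ and $b_\kappa$ do not depend on $m$. We claim that, with probability $1-O(1/m)$,
\begin{equation}\label{eq:digits}
\xi_h(r+b)=\xi_h(r)+\sum_\kappa b_\kappa\phi_h(\vec x^{\,\kappa}).
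\end{equation}
Indeed, fix $\kappa$ and consider how the terms of $b$ change $\lfloor r/m^{e(\kappa)}\rfloor$. The terms with exponent greater than $e(\kappa)$ add a multiple of $m$, and so of $s$. The term with exponent $e(\kappa)$ adds $b_\kappa$. The sum of the remaining terms is $O(m^{e(\kappa)-1})$, so it changes the integer part with probability $O(1/m)$. This proves \eqref{eq:digits}.

Now let $\vec a\in s\Z^d$ and write $p_j(\vec a+\vec x)=p_j(\vec a)+\sum_\kappa b_\kappa\vec x^{\,\kappa}$. The numbers $b_\kappa$ are congruent modulo $s$ to the coefficients of $p_j$. Hence $\sum_\kappa b_\kappa\phi_h(\vec x^{\,\kappa})=\phi_h(p_j)=h_j$. Also, $q$ divides $p_j(\vec a+\vec n^{(m)})-p_j(\vec a)$. So for each fixed $t\in\Z$ and $0\le j\le\ell$, we have with probability $1-O(1/m)$ that
\begin{equation}\label{eq:window}
x'\big(t+p_j(\vec a+\vec n^{(m)})\big)=x\big(t+p_j(\vec a)\big)+\xi_h(r)+h_j.
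\end{equation}
Conditionally on $(h,r)$, the sequence $x+\xi_h(r)$ has distribution $\mu$. So the right-hand sides of \eqref{eq:window}, for all $t$ and $j$, have joint distribution $\mu_{\vec a}*H$. Thus the finite-dimensional distributions of $\mu^{(m)}_{\vec a+\vec n^{(m)}}$ converge to those of $\mu_{\vec a}*H$. Looking at $j=0$ alone gives $\mu^{(m)}\to\mu$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:IPprecise}}

\begin{proof}
For each $\ell$, let $\rho$ be the Kantorovich metric on probability measures which is associated with a translation-invariant metric on the compact group $X^{\ell+1}$. It induces the weak$^*$ topology, and $\rho(\lambda*H,\lambda'*H)\le\rho(\lambda,\lambda')$. Since $\mu_H*H=\mu_H$, it follows that
\begin{equation}\label{eq:contract}
\rho(\mu_{\vec a}*H,\mu_H)\le\rho(\mu_{\vec a},\mu_H).
\end{equation}
By Lemma \ref{lem:dense}, there are dense open sets $\mathcal O_t\subseteq\mathcal M$, $t\in\N$, whose intersection consists of weakly mixing measures. List the tasks so that each of them occurs infinitely often.

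$\bullet$ \textit{Step 1: The inductive construction.}
We construct non-empty open sets $\mathcal U_t$ with $\mathcal U_0=\mathcal M$ and $\overline{\mathcal U_t}\subseteq\mathcal U_{t-1}\cap\mathcal O_t$. At stage $t$ we also add one term to the sequence $(\vec n_k)$ of the $t$-th task on the list. We maintain the following condition.
\begin{enumerate}
\item[(C)] For every task, the terms chosen so far lie in $s\Z^d$, with $s$ as in Lemma \ref{lem:step}. For every non-empty set $\alpha$ of their indices and every $\mu\in\mathcal U_t$, we have $\rho(\mu_{\vec n_\alpha},\mu_H)<1/\min\alpha$.
\end{enumerate}
Suppose that the task at stage $t$ already has the terms $\vec n_1,\dots,\vec n_{k-1}$. Pick a periodic $\mu\in\mathcal U_{t-1}$ and apply Lemma \ref{lem:step}. For every $\alpha\subseteq\{1,\dots,k-1\}$,
\[
\rho\big(\mu^{(m)}_{\vec n_\alpha+\vec n^{(m)}},\mu^{(m)}_H\big)\longrightarrow\rho(\mu_{\vec n_\alpha}*H,\mu_H).
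\]
If $\alpha=\emptyset$, the limit is zero. Otherwise it is less than $1/\min\alpha$, by \eqref{eq:contract} and (C).

So we can fix $m$ such that $\mu^{(m)}\in\mathcal U_{t-1}$, the vector $\vec n_k:=\vec n^{(m)}$ has $|\vec n_k|>k$, and $\mu^{(m)}$ satisfies the inequality in (C) for every $\alpha\subseteq\{1,\dots,k\}$ which contains $k$. These finitely many inequalities hold on an open neighborhood of $\mu^{(m)}$ inside $\mathcal U_{t-1}$. This neighborhood meets $\mathcal O_t$. We let $\mathcal U_t$ be a non-empty open set whose closure lies in their intersection.

$\bullet$ \textit{Step 2: Passing to the limit.}
By compactness there is a $\mu\in\bigcap_t\overline{\mathcal U_t}=\bigcap_t\mathcal U_t$, and this measure is weakly mixing. By (C), for every task we have $\mu_{\vec n_\alpha}\to\mu_H$ as $\min\alpha\to\infty$. This is \eqref{eq:IPprecise} for continuous $f_0,\dots,f_\ell$. All the marginals of $\mu_{\vec n_\alpha}$ and of $\mu_H$ equal $\mu$. So \eqref{eq:IPprecise} extends to bounded measurable functions, by approximating them in $L^1(\mu)$ with uniformly bounded continuous functions.
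\end{proof}

\section{The proofs of Corollaries \ref{cor:Behrend} and \ref{cor:comb}}\label{sec:6}

As in \cite{BHK} and \cite{BZ}, small correlations come from Behrend's construction.

\begin{lem}[\cite{Be}; see Lemma 5.2 in \cite{BZ}]\label{lem:Behrend}
For any $a,a'\in\N$ there is a $\beta>0$ such that, for all large $n$, some set $E\subseteq\{1,\dots,n\}$ with $|E|>ne^{-\beta\sqrt{\log n}}$ has the following property: if $z,z',z''\in E$ and $az+a'z'=(a+a')z''$, then $z=z'=z''$.
\end{lem}

\begin{proof}[Proof of Corollary \ref{cor:Behrend}]
Choose $\vec v\in\Z^d$ such that $0,p_1(\vec v),p_2(\vec v)$ are distinct, and list these numbers as $e_1<e_2<e_3$. For a large prime $Q$, let
\[
K=\Z/Q\Z,\qquad H=\{(tp_1(\vec v),\dots,tp_\ell(\vec v))\,|\,t\in K\}.
\]
The group $H$ is compatible with $p_1,\dots,p_\ell$ and has $Q$ elements. For any $u,t\in K$, the points $z_i=u+te_i$ satisfy
\begin{equation}\label{eq:three}
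(e_3-e_2)z_1+(e_2-e_1)z_3=(e_3-e_1)z_2.
\end{equation}
Apply Lemma \ref{lem:Behrend} with $n=\lfloor(Q-1)/(e_3-e_1)\rfloor$. After increasing $\beta$ and passing to a subset, we obtain a set $E\subseteq\{1,\dots,n\}$ with $|E|=\lceil Qe^{-\beta\sqrt{\log Q}}\rceil$, where $\beta$ does not depend on $Q$. We regard $E$ as a subset of $K$.

If $z_1,z_2,z_3\in E$, then both sides of \eqref{eq:three} are represented by integers between $1$ and $Q-1$. So the equation holds in $\Z$. Hence $z_1=z_2=z_3$, and $t=0$. Theorem \ref{thm:IP} now gives a set $A$ with $\mu(A)=|E|/Q$ and
\[
\IPlim_\alpha C_A(\vec n_\alpha)=\frac{\mu(A)}{Q}<\frac1Q\le\mu(A)^{\beta^{-2}\log(1/\mu(A))}.
\]
The last inequality holds because $\log(1/\mu(A))\le\beta\sqrt{\log Q}$. Discarding finitely many terms of $(\vec n_k)$, we obtain the required IP set with $b=\beta^{-2}$. Finally, $\mu(A)\to0$ as $Q\to\infty$.
\end{proof}

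\begin{proof}[Proof of Corollary \ref{cor:comb}]
Choose a primitive vector $\mathbf c\in\Z^D$ such that the polynomials $q_j=\langle\mathbf c,\mathbf v_j\rangle p_j$ are non-zero and pairwise distinct. This is possible because each of these conditions excludes only a proper subspace. The $q_j$ have zero constant term, so they are essentially distinct. By Corollary \ref{cor:Behrend}, there are a set $A$ with $0<\mu(A)<1$ and an IP set $S$ such that
\[
\mu\Big(A\cap\bigcap_{j=1}^\ell T^{-q_j(\vec n)}A\Big)\le\mu^{r+1}(A)\qquad\text{for all }\vec n\in S.
\]
Our system is ergodic, and its underlying space is an atomless standard probability space. So we may apply the inverse correspondence principle of \cite[Theorem 9.1]{BZ}. For any $\epsilon>0$ it gives a set $E_0\subseteq\Z$ such that, for all $t_1,\dots,t_k\in\Z$, the uniform density below exists and
\[
\Big|d_{\rm U}\Big(\bigcap_{i=1}^k(E_0-t_i)\Big)-\mu\Big(\bigcap_{i=1}^kT^{-t_i}A\Big)\Big|<k\epsilon.
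\]
If $\epsilon$ is small enough, then $d_{\rm U}(E_0)>0$ and
\[
d_{\rm U}\Big(E_0\cap\bigcap_{j=1}^\ell(E_0-q_j(\vec n))\Big)<(d_{\rm U}(E_0))^r\qquad\text{for all }\vec n\in S.
\]
Let $E=\{\mathbf a\in\Z^D\,|\,\langle\mathbf c,\mathbf a\rangle\in E_0\}$. Then $E-p_j(\vec n)\mathbf v_j$ is the preimage of $E_0-q_j(\vec n)$. A surjective homomorphism maps invariant means to invariant means, so taking preimages preserves uniform densities. Thus $E$ has the required property.
\end{proof}

\end{document}
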